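# A short proof of Xu's description of non-endoscopic Arthur packets of $p$-adic $Sp(N)$ and $O(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bin Xu determined the Langlands parameters of the nonarchimedean components of non-endoscopic automorphic representations of symplectic and orthogonal groups. We give a short proof of his three main theorems, including the even orthogonal case. A single chain of embeddings gives both non-vanishing and the Langlands data. Vanishing comes down to a parity count.

## 1. Introduction

Let $F$ be a $p$-adic field. Let $G$ be a split symplectic or special odd orthogonal group, or a quasisplit full even orthogonal group. Xu [X] described the Arthur packets $\Pi_\psi$ with $\psi=\phi\otimes S_b$, where $S_b$ is the $b$-dimensional irreducible representation of $SL_2(\mathbb C)$.

His Theorem 1.3 treats the parameters whose Jordan blocks have $a_i\ge b_i$ and increase weakly at both ends. It says which of Mœglin's representations are nonzero and gives their Langlands parameters. His Theorems 1.1 and 1.2 reduce $\phi\otimes S_b$ to that case.

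**Previous proofs.** Xu's proof rests on the calculus of [X3]: the change-of-order formulas, the operations "pull", "expand" and "change sign", and the non-vanishing criterion for two blocks. He then runs separate inductions for non-vanishing, for each of two kinds of Speh factors, for an extension of "change sign", and for each reduction.

Later work treats more general parameters with more machinery.

- For symplectic and odd orthogonal groups, Atobe [At] derived a general non-vanishing criterion from [X3]. He handled blocks with $a_i<b_i$ by a shift, which gives another route to the two reductions. His computation of Langlands data quotes Xu's Theorem 1.3 and the derivative formulas of [AM].
- Hazeltine, Liu and Lo [HLL] extended this theory to even orthogonal groups by the theta correspondence. They compute Langlands data using the theory of intersections of packets.
- Deng, Huang, Xu and Zhao [DHXZ] related certain packets geometrically to packets of real unitary groups.

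**What is new.** The results are Xu's; the proof is new. It uses no lemma of [X], nothing from [X3], and no derivative formula for non-tempered representations. There are two new points.

1. The Langlands segments created by overlapping blocks are already visible in the discrete series from which Mœglin's construction starts. One can therefore carry an entire induced representation through her construction in one pass (§5).
2. When Xu's condition first fails during that construction, the failure reduces to two equal Jordan blocks carrying opposite signs (§6).

For $a_i<b_i$ we use Atobe's idea of shifting, and prove what is needed from the same elementary lemma (§7). Section 8 recovers Xu's three statements. Like Xu, we take Arthur's classification and Mœglin's construction as given.

## 2. Statement

Let $\psi=\bigoplus_{i=1}^n\rho\otimes S_{a_i}\otimes S_{b_i}$, with every summand self-dual of the same type as $\widehat G$. Put
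$$A_i=\frac{a_i+b_i}2-1,\qquad B_i=\frac{a_i-b_i}2 .$$
Xu's $B_i$ is our $|B_i|$. These numbers lie in one class $\Lambda\in\{\mathbb Z,\frac12+\mathbb Z\}$, and intervals are taken in $\Lambda$. We call $[B_i,A_i]$ the $i$-th *row*. Its *cells* are the pairs $(i,c)$ with $c\in[B_i,A_i]$, and $c$ is the *position* of the cell.

We call $\psi$ *monotone* if $A_i$ and $B_i$ both increase weakly with $i$. This covers the case of equal $b_i$, and the case $B_1\ge0$ is the setting of Xu's Theorem 1.3.

A *datum* $E$ consists of integers $0\le l_i\le b_i/2$ and signs $\eta_i$. The *core* of row $i$ is
$$[\beta_i,\alpha_i]=[B_i+l_i,\ A_i-l_i],$$
and the core cell $(i,c)$ has the sign $(-1)^{c-\beta_i}\eta_i$. When the core is empty, that is $\beta_i=\alpha_i+1$, we identify the two values of $\eta_i$. The product of the signs in row $i$ is
$$\epsilon_i=\eta_i^{b_i}(-1)^{\lfloor b_i/2\rfloor+l_i},$$
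and we always require $\prod_i\epsilon_i=1$. Consider two conditions.

**(N)** For all $i<n$ we have $\beta_i\le\beta_{i+1}$ and $\alpha_i\le\alpha_{i+1}$. If $\beta_{i+1}\le\alpha_i$, then also $\eta_{i+1}=(-1)^{A_i-B_i}\eta_i$.

**(B)** Either $\beta_1\ge0$, or $\beta_1=-\frac12$ and $\eta_1=1$.

The inequality $\alpha_i<\beta_{i+1}$ implies the first two inequalities in (N). So (N) is exactly the non-vanishing condition of [X, Theorem 1.3].

**Arcs.** Assume (N). Put $z_i=(\alpha_i+\beta_i)/2=(a_i-1)/2$ and $t_i=(\alpha_i+\beta_{i+1})/2$, with $t_0=-\infty$ and $t_n=\infty$. Then
$$0\le z_1\le t_1\le z_2\le\dots\le t_{n-1}\le z_n.\tag{1}$$
We join certain cells by arcs. Each arc has an *$x$-end* and a *$y$-end*.

- An *outer arc* has $x$-end $(i,B_i+j)$ and $y$-end $(i,A_i-j)$, where $0\le j<l_i$.
- A *mixed arc* has $x$-end $(i+1,\beta_{i+1}+j)$ and $y$-end $(i,\alpha_i-j)$, where $j\ge0$ and $\beta_{i+1}+j<\alpha_i-j$.

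The remaining cells are *free*. They are the core cells $(i,c)$ with $t_{i-1}\le c\le t_i$.

Let $\mathfrak m(E)$ be the multiset of pairs $(x,y)$ of positions of the ends of the arcs. These pairs satisfy $x<y$ and $x+y\ge0$. Let $T(E)$ be the multiset of positions of the free cells, with their signs.

**Representations.** Write $\rho_c=\rho|\cdot|^c$. Let $\Delta(x,y)$ be the unique irreducible subrepresentation of $\rho_x\times\rho_{x-1}\times\dots\times\rho_{-y}$.

Call a signed multiset $T$ *allowed* if its entries are at least $-\frac12$, entries $-\frac12$ have sign $+$, equal entries have equal signs, and the product of all signs is $1$. In that case $\sigma(T)$ denotes the tempered representation with parameter $\phi_T=\bigoplus_{c\in T}\rho\otimes S_{2c+1}$ and character given by the signs. Here $S_0=0$. If $T$ is not allowed, put $\sigma(T)=0$.

If all pairs in $\mathfrak m$ have $x<y$, let $L(\mathfrak m,T)$ be the Langlands subrepresentation attached to the $\Delta(x,y)$ and $\sigma(T)$. Its Langlands parameter is
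$$\phi_T\oplus\bigoplus_{(x,y)\in\mathfrak m}(\rho_{(x-y)/2}\oplus\rho_{(y-x)/2})\otimes S_{x+y+1},\tag{2}$$
with the same character as $\sigma(T)$. Put $L(E)=L(\mathfrak m(E),T(E))$.

**Theorem 1.** *Let $\psi$ be monotone. Then $E\mapsto L(E)$ is a bijection from the data satisfying (N) and (B) onto $\Pi_\psi$. If $B_1\ge0$, Mœglin's representation $\pi(E)$ equals $L(E)$ when (N) holds and is zero otherwise.*

For example, take the rows $[0,2]$ and $[0,4]$ with $l=(0,1)$ and $\eta=(1,1)$. There is an outer arc $(0,4)$ and a mixed arc $(1,2)$, and $T(E)=\{0^+,1^-,2^-,3^+\}$.

Define the *centre* of a cell to be the midpoint of its arc, or its own position if it is free. A cell is an $x$-end, free, or a $y$-end according as its position is less than, equal to, or greater than its centre.

**Lemma 2.** *Assume (N).*

(a) *Each cell lies on at most one arc. In each row the $x$-ends lie below the $y$-ends. If $j<k$, every centre in row $j$ is at most every centre in row $k$.*

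(b) *The two ends of a mixed arc have the same sign. So do two free cells in the same position.*

(c) *$T(E)$ is allowed if and only if (B) holds.*

*Proof.* (a) By (1), the mixed $x$-ends in row $i$ are core cells below $z_i$, and the mixed $y$-ends are core cells above $z_i$. All centres in row $i$ lie between $t_{i-1}$ and $t_i$.

(b) Let $(i,c)$ and $(i+1,c')$ be core cells with $c'\le c$ and $c+c'=2t_i$. Then $\beta_{i+1}\le\alpha_i$, so by (N) the cells $(i,\alpha_i)$ and $(i+1,\beta_{i+1})$ have the same sign. Since $\alpha_i-c=c'-\beta_{i+1}$, so do the two given cells. This covers mixed arcs.

If $(j,c)$ and $(k,c)$ are free and $j<k$, then $c\le t_j\le z_{j+1}\le\dots\le t_{k-1}\le c$. So $(i,c)$ is a core cell for $j\le i\le k$, and the same remark applies to consecutive rows.

(c) By (b), only the conditions on negative entries remain. There are no such entries if $\beta_1\ge0$. If $\beta_1<0$, then (1) shows that $(1,\beta_1)$ is free and that the free cells of the other rows have positions at least $0$. ∎

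## 3. The facts we use

**Segments** [Z]. We say that $(x,y)$ *surrounds* $(x',y')$ if $x<x'$ and $y>y'$. If neither pair surrounds the other, the segments are nested, so $\Delta(x,y)$ and $\Delta(x',y')$ commute under $\times$. Also,
$$\rho_c\text{ commutes with }\Delta(x,y)\text{ unless }c=x+1\text{ or }c=-y-1.\tag{3}$$

An ordering of $\mathfrak m$ is *good* if no pair surrounds an earlier one. Ordering by increasing $x$, by decreasing $y$, or by increasing $x-y$ is good. All good orderings give isomorphic products $\lambda(\mathfrak m)=\prod\Delta(x,y)$. Put
$$I(\mathfrak m,T)=\lambda(\mathfrak m)\rtimes\sigma(T).$$
Pairs with $x\ge y$ are permitted here.

If all pairs have $x<y$, then $I(\mathfrak m,T)$ is a standard module, with unique irreducible subrepresentation $L(\mathfrak m,T)$. For such pairs, exactness of induction gives:

**(L)** Suppose that no pair of $\mathfrak m_2$ surrounds a pair of $\mathfrak m_1$, and let $0\ne\tau\subset\lambda(\mathfrak m_1)$. Then $L(\mathfrak m_1+\mathfrak m_2,T)$ is the unique irreducible subrepresentation of $\tau\rtimes L(\mathfrak m_2,T)$.

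**Jacquet modules** (see [MT], [X1, §5]). Let $\rho_c\otimes\operatorname{Jac}_c\pi$ be the $\rho_c$-part of the semisimplified Jacquet module of $\pi$. Write $\operatorname{Jac}_{c_1,\dots,c_r}=\operatorname{Jac}_{c_r}\circ\dots\circ\operatorname{Jac}_{c_1}$. The operators $\operatorname{Jac}_c$ and $\operatorname{Jac}_{c'}$ commute if $|c-c'|\ne1$. Tadić's formula gives
$$\operatorname{Jac}_c(\Delta(x,y)\rtimes\pi)=\delta_{c,x}\,\Delta(x-1,y)\rtimes\pi+\delta_{c,y}\,\Delta(x,y-1)\rtimes\pi+\Delta(x,y)\rtimes\operatorname{Jac}_c\pi.\tag{4}$$
We use two familiar consequences of Frobenius reciprocity.

**(J1)** If $0\ne\pi\hookrightarrow\rho_{c_1}\times\dots\times\rho_{c_r}\rtimes I$ and $I$ has a unique irreducible subrepresentation $L$, then $L$ occurs in $\operatorname{Jac}_{c_1,\dots,c_r}\pi$.

**(J2)** If $\pi$ is irreducible and $\operatorname{Jac}_c^r\pi\ne0=\operatorname{Jac}_c^{r+1}\pi$, then $\operatorname{Jac}_c^r\pi$ is a multiple of an irreducible $\pi_1$, and $\pi\hookrightarrow\rho_c^{\times r}\rtimes\pi_1$.

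For (J2), reciprocity gives the embedding for some constituent $\pi_1$ of $\operatorname{Jac}_c^r\pi$. Then $\operatorname{Jac}_c\pi_1=0$, and (4) gives the rest.

**Tempered representations.** Let $T$ be allowed and let $c\in\Lambda$.

**(T1)** Suppose $c$ occurs exactly $r\ge0$ times in $T$. Obtain $T'$ by replacing these entries with $c-1$, keeping their signs. Then $\operatorname{Jac}_c^r\sigma(T)=r!\,\sigma(T')$ and $\operatorname{Jac}_c^{r+1}\sigma(T)=0$. See [X1, §7] and [AGIKMS, Appendix C].

**(T2)** Suppose $T$ has distinct nonnegative entries, and $y<x$ are consecutive entries with the same sign. Then $\sigma(T)\hookrightarrow\Delta(x,y)\rtimes\sigma(T\setminus\{x,y\})$. See [X1, Proposition 9.3].

**(T3)** If $c>1$ and $c-1\notin T$, then $\rho_c\rtimes\sigma(T)$ is irreducible, hence isomorphic to $\rho_{-c}\rtimes\sigma(T)$. See [MT] for discrete series and [J] for tempered representations.

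**Mœglin's construction** ([M1], [M2]; see [X2, §§7–8]). Suppose $0\le B_1\le\dots\le B_n$, with no condition on the $A_i$. Raise row $i$ by an integer $h_i$, where $0\le h_1\le\dots\le h_n$, so that each row lies entirely above the previous one. The resulting datum $E_\gg$ satisfies (N) and has no mixed arcs, and Mœglin's representation is $\pi(E_\gg)=L(E_\gg)$.

Now lower row $1$ back one unit at a time, then row $2$, and so on. At each step $[B,A]\to[B-1,A-1]$, apply $\operatorname{Jac}_{B,B+1,\dots,A}$. The result is $\pi(E)$. It has the following properties.

**(M1)** It is independent of the $h_i$, and is zero or irreducible. The nonzero $\pi(E)$ are pairwise distinct and exhaust $\Pi_\psi$.

**(M2)** $\operatorname{Jac}_c\pi(E)=0$ unless $c$ is one of the $B_i$ [X2, Proposition 8.3].

**(M3)** If rows $i$ and $i+1$ are equal and $\epsilon_i\ne\epsilon_{i+1}$, then $\pi(E)=0$.

Property (M3) expresses that Arthur's pairing is a character of the component group of $\psi$, and so agrees on equal blocks. By [X2, §8], that character is $i\mapsto\epsilon_i$ times an explicit normalizing sign, which is the same for adjacent equal blocks.

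## 4. Lowering one entry

The following manipulations are standard in the work of Mœglin, Jantzen and Xu. We record them as embeddings of whole induced representations.

**Lemma 3.** *Assume that before and after each change below, $T$ is allowed and all pairs satisfy $x+y\ge0$ and $y>0$. Then*
$$I(\mathfrak m,T)\hookrightarrow\rho_c^{\times r}\rtimes I(\mathfrak m',T'),$$
*where $(\mathfrak m',T')$ is obtained by any one of these changes.*

**(X)** *Replace one pair $(c,y)$ by $(c-1,y)$, provided there is no pair $(c-1,y')$ with $y'>y$. Here $r=1$.*

**(F)** *Replace all $r\ge1$ entries $c$ of $T$ by $c-1$, provided no pair has first coordinate $c-1$.*

**(Y)** *Replace one pair $(x,c)$ by $(x,c-1)$, provided $c-1\notin T$, no pair has first coordinate $c-1$, and there is no pair $(x',c-1)$ with $x'>x$. Here $r=1$.*

*Proof.* (X) Order by decreasing $y$, with the chosen pair first among ties. Use $\Delta(c,y)\hookrightarrow\rho_c\times\Delta(c-1,y)$. Every earlier pair $(x',y')$ has $y'>y\ge-c$ and $x'\ne c-1$. So (3) moves $\rho_c$ to the front.

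(F) By (T1) and (J2), $\sigma(T)\hookrightarrow\rho_c^{\times r}\rtimes\sigma(T')$. Since $c>0$, (3) moves the factors $\rho_c$ to the front.

(Y) Order by increasing $x$, with the chosen pair last among ties. Use $\Delta(x,c)\hookrightarrow\Delta(x,c-1)\times\rho_{-c}$. Every later pair $(x',y')$ has $x'>x\ge-c$ and $y'\ne c-1$. So (3) moves $\rho_{-c}$ next to $\sigma(T)$. There (T3) turns it into $\rho_c$, which (3) moves to the front.

In each case the ordering is still good after the change. ∎

## 5. Non-vanishing and the Langlands data

**Proposition 4.** *If $\psi$ is monotone, $B_1\ge0$ and $E$ satisfies (N), then $\pi(E)=L(E)$.*

*Proof.* We keep the arcs, signs and centres of $E$ attached to the cells, and let the cells move. The cell $(i,p)$ is *at home* when it is in position $p$. A placement of the cells gives a representation $I(\mathfrak m,T)$, where $\mathfrak m$ records the current positions of the ends of the arcs, and $T$ those of the free cells.

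Let $I_\gg$ correspond to raising row $i$ by $h_i$. In this placement the mixed arcs have $x>y$.

*Step 1: $\pi(E_\gg)\hookrightarrow I_\gg$.* By definition, $\pi(E_\gg)$ embeds in the representation induced from the outer arcs and the discrete series formed by all the core cells.

Remove the mixed arcs between rows $i$ and $i+1$ from that discrete series, in order of increasing $j$. At its turn, an arc joins the highest remaining cell of row $i$ to the lowest remaining cell of row $i+1$. These have the same sign by Lemma 2(b), so (T2) applies. Do this for every $i$.

The resulting ordering of the arcs is good. Indeed, the rows are now disjoint, so a mixed arc can surround only a mixed arc between the same two rows with larger $j$.

*Step 2: lowering the cells.* Each operator $\operatorname{Jac}_c$ in Mœglin's construction corresponds to moving one cell from $c$ to $c-1$. We check that Lemma 3 applies to each move.

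Let the moving cell be $(k,p)$, with centre $z$, and write $c-1=p+h$ with $0\le h<h_k$. The earlier rows are at home. The lower cells of row $k$ are $h$ units above home. The later rows have not moved and lie above $c$. So any cell already in position $c-1$ is some $(j,c-1)$ with $j<k$. By Lemma 2(a), its centre $z'$ satisfies $z'\le z$.

- *$(k,p)$ is an $x$-end.* The other end of its arc has position at least $2z-p$. If $(j,c-1)$ is an $x$-end, the other end of that arc is at home, in position $2z'-(c-1)\le2z-p$. So (X) applies.

- *$(k,p)$ is free.* Then $c-1\ge p=z\ge z'$, so $(j,c-1)$ is not an $x$-end. If it is free, then $c-1=p$, and it has the same sign as $(k,p)$ by Lemma 2(b). No other free cell is in position $c$, because free cells of earlier rows have positions at most $z$. So (F) applies with $r=1$.

- *$(k,p)$ is a $y$-end.* Then $c-1\ge p>z\ge z'$, so $(j,c-1)$ is a $y$-end. The $x$-end joined to it lies in a row before $k$, or in row $k$ below $(k,p)$. Its position is therefore at most $2z'-(c-1)+h\le2z-p+h$. The $x$-end joined to $(k,p)$ lies in row $k$ or $k+1$, so its position is at least $2z-p+h$. So (Y) applies.

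Let $c_1,\dots,c_r$ be the indices in Mœglin's construction. Composing the embeddings gives
$$\pi(E_\gg)\hookrightarrow\rho_{c_1}\times\dots\times\rho_{c_r}\rtimes I(\mathfrak m(E),T(E)).$$
By (J1), $L(E)$ occurs in $\pi(E)$. By (M1), they are equal. ∎

## 6. Vanishing

As in [X, §3], a row $[B,A]$ with $l=0$ can be *split* into rows $[B,e]$ and $[e+1,A]$, keeping the signs of its cells. If the lower endpoints still increase weakly, this does not change $\pi(E)$.

To see this, raise both halves by the same amount, so that $\pi(E_\gg)$ is unchanged. The two sequences of Jacquet operators differ only by interchanging indices $\ge e+1+h$ with indices $\le e+h'$, where $h'<h$. Such operators commute.

**Proposition 5.** *If $\psi$ is monotone, $B_1\ge0$ and $E$ fails (N), then $\pi(E)=0$.*

*Proof.* All the data met between $E_\gg$ and $E$ are monotone, and $E_\gg$ satisfies (N). It suffices to treat the first one that fails (N).

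So assume that $E$ is *critical*: it fails (N), but raising some row $k$ by one gives a monotone datum $E^+$ which satisfies (N) and whose rows $k,\dots,n$ are disjoint. Then (N) fails only between rows $k-1$ and $k$, so
$$B_k\le\beta_k\le\alpha_{k-1}\le A_{k-1}.\tag{5}$$
Moreover,
$$\pi(E)=\operatorname{Jac}_{B_k+1,\dots,A_k+1}\pi(E^+),\tag{6}$$
because these operators commute with those that lower the later rows. We use induction on $\sum l_i$.

To *trim* a row with $l_i>0$ is to delete its two extreme cells, keeping its core and signs. Suppose that trimming some rows of $E$ gives a monotone datum $E'$. Then $E'$ is critical, so $\pi(E')=0$ by induction. In the two cases below, no row becomes empty, by (5).

The interval spanned by any arc lies within a row. So by monotonicity, no arc of $E^+$ surrounds an arc spanning a whole row. Proposition 4 and (L) therefore embed $\pi(E^+)$ in the representation induced from the deleted arcs and $\pi(E'^+)$. We apply the operator in (6) to that representation, distributing the indices among its factors by (4).

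*Case 1: $l_k>0$ and $A_{k-1}<A_k$.* Trim row $k$. Then
$$\pi(E^+)\hookrightarrow\Delta(B_k+1,A_k+1)\rtimes\pi(E'^+).$$
By (M2), the index $B_k+1$ must go to the first factor. The indices $B_k+2,\dots,A_k$ must go to $\pi(E'^+)$, and they turn it into $\pi(E')=0$.

*Case 2: $l_{k-1}>0$ and $B_{k-1}<B_k$.* Put $y=A_{k-1}$, and trim every row $j<k$ with $A_j=y$. These rows have $l_j>0$, because $\alpha_j\le\alpha_{k-1}$. Then
$$\pi(E^+)\hookrightarrow\prod_j\Delta(B_j,y)\rtimes\pi(E'^+).$$
A factor $\Delta(B_j,y)$ can take only the index $y$. If one does, the index $y+1$ goes to $\pi(E'^+)$ and commutes with the indices applied there before it. That term vanishes by (M2), since no row of $E'^+$ begins in $[B_k+2,A_k+1]$. The only remaining term is $\prod_j\Delta(B_j,y)\rtimes\pi(E')=0$.

*Case 3: neither of these holds.* Put $x=B_k$, $y=A_{k-1}$ and $b=y-x+1$. Each of the rows $k-1$ and $k$ either equals $[x,y]$ or has $l=0$. After splitting, we get two adjacent rows equal to $[x,y]$. They carry $(l_{k-1},\eta)$ and $(l_k,\eta_k)$, where $\eta=(-1)^{x-B_{k-1}}\eta_{k-1}$. By (M3), it suffices to show that
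$$(\eta\eta_k)^b(-1)^{l_{k-1}+l_k}=-1.\tag{7}$$
The sign equation in (N) reads $\eta\eta_k=(-1)^{b-1}$.

If this equation fails, then (N) for $E^+$ and (5) give $\beta_k=\alpha_{k-1}$. So $l_{k-1}+l_k=b-1$ and $\eta\eta_k=(-1)^b$, which gives (7).

If it holds, then $(\eta\eta_k)^b=1$. Since $E^+$ satisfies (N) and $E$ does not, we have $\beta_{k-1}=\beta_k+1$ or $\alpha_{k-1}=\alpha_k+1$. That is,
$$l_{k-1}=l_k+1+(B_k-B_{k-1})\quad\text{or}\quad l_k=l_{k-1}+1+(A_k-A_{k-1}).$$
As we are not in Case 1 or 2, the bracket in the valid equation is zero. So $|l_k-l_{k-1}|=1$, which gives (7). ∎

Propositions 4 and 5, with (M1), prove Theorem 1 when $B_1\ge0$.

## 7. Negative $B_i$

Here we use the definition of $\Pi_\psi$ ([Ar], with multiplicity one from [M2]). There is a stable virtual character $\Theta_\psi=\sum_{\pi\in\Pi_\psi}\pm\pi$, characterized by its transfer being the twisted character of the product of Speh representations $\pi^{GL}_\psi$. For even orthogonal groups, we induce this character from the special orthogonal group.

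Transfer carries $\operatorname{Jac}_c$ to the operator that removes $\rho_c$ on the left and $\rho_{-c}$ on the right ([MW], [X1, §6]).

Let $\psi^\uparrow$ and $E^\uparrow$ be obtained by raising every row by one. By induction on $\lceil-B_1\rceil$, we may assume Theorem 1 for $\psi^\uparrow$. Raising does not affect (N), and it preserves (B). Let $w$ list the positions of all cells of $\psi^\uparrow$ in weakly increasing order.

*Claim 1: $\operatorname{Jac}_w\Theta_{\psi^\uparrow}=\kappa\,\Theta_\psi$ for some scalar $\kappa$.*

The $i$-th factor of $\pi^{GL}_{\psi^\uparrow}$ has the matrix of exponents
$$\begin{pmatrix}B_i+1&\cdots&-(A_i+1)\\ \vdots&&\vdots\\ A_i+1&\cdots&-(B_i+1)\end{pmatrix}.$$
Left Jacquet operators can remove an entry only after those above it and to its left have been removed [KL]. So a weakly increasing sequence can remove entries only from the first column. Since $w$ has length $\sum b_i$, it must remove the whole first column of every factor.

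Symmetrically, the operators on the right remove every last column. What remains is a multiple of $\pi^{GL}_\psi$, which proves the claim.

*Claim 2: Let $E^\uparrow$ satisfy (N) and (B). Then $\operatorname{Jac}_wL(E^\uparrow)$ is a positive multiple of $L(E)$ if $E$ satisfies (B), and is zero otherwise.*

Lower the cells of $E^\uparrow$ by one, in order of increasing position. When we reach position $c$, there is no cell at $c-1$. Suppose there are $q$ cells at $c$. Let $(\mathfrak m,T)$ and $(\mathfrak m',T')$ be the placements before and after lowering them. In both, all pairs have $x<y$.

By (4) and (T1), $\operatorname{Jac}_c^{q+1}I(\mathfrak m,T)=0$. If $T'$ is not allowed, then also $\operatorname{Jac}_c^qI(\mathfrak m,T)=0$.

If $T'$ is allowed, first lower the $y$-ends in order of increasing $x$, then the free cells, and then the $x$-ends in order of increasing $y$. Lemma 3 applies to each move, so
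$$I(\mathfrak m,T)\hookrightarrow\rho_c^{\times q}\rtimes I(\mathfrak m',T').$$
By (J1) and (J2), $\operatorname{Jac}_c^qL(\mathfrak m,T)$ is a positive multiple of $L(\mathfrak m',T')$. All the successive $T'$ are allowed exactly when $T(E)$ is, so Lemma 2(c) gives the claim.

*End of the proof of Theorem 1.* The $L(E)$ are pairwise distinct. Indeed, $L(E)$ determines $\mathfrak m(E)$ and the signed entries of $T(E)$ other than $-\frac12$, and the total number of cells determines the rest. So $L(E)$ determines $L(E^\uparrow)$, and hence $E$.

By the two claims, $\kappa\Theta_\psi$ is a linear combination, with nonzero coefficients, of the $L(E)$ with $E$ satisfying (N) and (B). Such data exist: take $l_i=\lfloor b_i/2\rfloor$ and $\eta_i=1$. So $\kappa\ne0$, and these $L(E)$ are exactly the members of $\Pi_\psi$. ∎

## 8. Xu's three statements

It remains to group the arcs into shifted Speh representations, as Xu does. We use Tadić's criterion [T, Theorems 1.1 and 7.5] in the following form.

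**(S)** A product of shifted Speh representations is irreducible if none of their first segments surrounds another. It is then the Langlands subrepresentation of $\lambda(\mathfrak m)$, where $\mathfrak m$ consists of all their segments.

In each corollary below, Xu's formula for the complete Langlands parameter is read off from (2).

**Corollary 6** ([X, Theorem 1.3]). *Let $\psi$ be monotone with $B_1\ge0$. Then $\Pi_\psi$ is parametrized by the data satisfying (N). Let $I_i$ be the shifted Speh representation formed by the outer arcs of row $i$, and $\tilde I_j$ the one formed by the mixed arcs between rows $j$ and $j+1$. Then $\pi(E)$ is the unique irreducible subrepresentation of*
$$\prod_iI_i\times\prod_j\tilde I_j\rtimes\sigma(T(E)).$$

*Proof.* The first segments are $(B_i,A_i)$ and $(\beta_{j+1},\alpha_j)$ respectively, so (S) applies to each of the two products.

If an arc of $\tilde I_j$ surrounded an arc of $I_i$, then $\beta_{j+1}<\beta_i$ and $\alpha_j>\alpha_i$. This would force both $i>j+1$ and $i<j$. So the displayed representation embeds in the standard module of $L(E)$. ∎

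In Xu's notation, $t_j-\delta_j$ and $t_j+\delta_j$ are the nearest points of $\Lambda$ strictly below and above $t_j$. So the rows of his tempered representation $\pi'$ consist of our free cells, with the same signs.

Now let $\psi$ be any monotone parameter, with $B_i<0$ exactly for $i\le m$. For $i\le m$, let $U_i(e)$ be the shifted Speh representation with segments $\Delta(B_i+j,A_i-j)$, where $0\le j\le e-B_i$.

**Corollary 7** ([X, Theorem 1.1]). *Let $\Lambda=\mathbb Z$. Define $\psi'$ by replacing each row $i\le m$ with $[0,a_i-1]$. There is a bijection $\Pi_\psi\to\Pi_{\psi'}$, $\pi\mapsto\pi'$, such that $\pi$ is the unique irreducible subrepresentation of $\prod_{i\le m}U_i(-1)\rtimes\pi'$.*

*Proof.* The parameter $\psi'$ is monotone. Conditions (N) and (B) force all $\beta_i\ge0$. So keeping the cores and signs gives a bijection between the data of Theorem 1 for $\psi$ and for $\psi'$. It deletes exactly the arcs with $x<0$, which are the segments of the $U_i(-1)$. Apply (S) and (L). ∎

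**Corollary 8** ([X, Theorem 1.2]). *Let $\Lambda=\frac12+\mathbb Z$. Let $s$ range over $0$, $m$, and the indices $0<s<m$ with $a_s<a_{s+1}$. Define $\psi'_s$ by replacing each row $i\le m$ with $[\frac12,a_i-\frac32]$ if $i\ne s$, and with $[\frac12,a_s-\frac12]$ if $i=s$.*

*Then $\Pi_\psi=\bigsqcup_s\Pi_\psi(s)$, where $\Pi_\psi(s)$ is in bijection with the set of $\pi(E')\in\Pi_{\psi'_s}$ such that*
$$l'_i=0,\qquad\eta'_i=-(-1)^{a_1+\dots+a_{i-1}}\qquad(i\le s).\tag{8}$$
*The member corresponding to $\pi(E')$ is the unique irreducible subrepresentation of*
$$\prod_{i\le m,\ i\ne s}U_i(-\tfrac12)\times U_s(-\tfrac32)\rtimes\pi(E'),$$
*where $U_s$ is omitted if $s=0$.*

*Proof.* Each $\psi'_s$ is monotone. It may begin with empty rows, which have no cells and impose no condition.

Let $E$ satisfy (N) and (B), and let $s$ be the number of rows with $\beta_i=-\frac12$. These are the first $s$ rows, and $s\le m$. If $0<s<m$, then $\beta_{s+1}>\beta_s$ and $\alpha_{s+1}\ge\alpha_s$, so $a_{s+1}>a_s$. This defines the partition of $\Pi_\psi$.

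For $i\le s$ the core is $[-\frac12,a_i-\frac12]$. On these rows, (N) and (B) say exactly that $\eta_i=(-1)^{a_1+\dots+a_{i-1}}$.

If $s>0$, delete the following cells from the cores:

- the free cell $(1,-\frac12)$, which has sign $+$;
- for each $i<s$, the two ends $(i+1,-\frac12)$ and $(i,a_i-\frac12)$ of the first mixed arc.

If $s=0$, delete nothing. The remaining signed cores define a datum $E'$ for $\psi'_s$ satisfying (8). Every datum satisfying (8) arises in this way from unique signed cores for $\psi$.

The deletion preserves the product of the signs and all the $t_i$. Condition (N) holds among the first $s$ rows on both sides. From row $s$ onward it is the same condition on both sides, because $\beta_{s+1}\ge\frac12$ and the top cell of core $s$ is unchanged. So we obtain the stated bijection.

Finally, $\sigma(T(E))=\sigma(T(E'))$, and $\mathfrak m(E')$ is obtained from $\mathfrak m(E)$ by deleting the pairs with $x<0$. These are the segments of the displayed $U_i$. For $i<s$, the deleted mixed arc is the last segment of $U_i(-\frac12)$. Apply (S) and (L). ∎

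When $s>0$, Xu abbreviates the sign condition in (8) to $\eta'_1=-1$, since (N) determines the other signs from this one. If the first rows are empty, this abbreviation must be read with their signs propagated by the rule $\eta'_{i+1}=(-1)^{A'_i-B'_i}\eta'_i$.

**Remark.** Xu's three theorems concern a single $\rho$. For several $\rho$ of good parity, as in [X, §6], the proof applies to one $\rho$ at a time, because segments and Jacquet operators attached to different $\rho$ commute.

## References

[Ar] J. Arthur, *The endoscopic classification of representations: orthogonal and symplectic groups*, AMS Colloq. Publ. 61, 2013.

[At] H. Atobe, *Construction of local A-packets*, J. reine angew. Math. 790 (2022); arXiv:2012.07232.

[AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-packets of classical groups*, arXiv:2410.13504.

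[AM] H. Atobe, A. Mínguez, *The explicit Zelevinsky–Aubert duality*, Compos. Math. 159 (2023).

[DHXZ] T. Deng, C. Huang, B. Xu, Q. Zhao, *Relating Arthur packets of real unitary groups and p-adic symplectic and orthogonal groups*, arXiv:2603.16314.

[HLL] A. Hazeltine, B. Liu, C.-H. Lo, *The intersection of local Arthur packets for even orthogonal groups and applications*, arXiv:2609.27261.

[J] C. Jantzen, *Jacquet modules and irreducibility of induced representations for classical p-adic groups*, Manuscripta Math. 156 (2018).

[KL] A. Kret, E. Lapid, *Jacquet modules of ladder representations*, C. R. Math. Acad. Sci. Paris 350 (2012).

[M1] C. Mœglin, *Paquets d'Arthur discrets pour un groupe classique p-adique*, Contemp. Math. 489 (2009).

[M2] C. Mœglin, *Multiplicité 1 dans les paquets d'Arthur aux places p-adiques*, Clay Math. Proc. 13 (2011).

[MT] C. Mœglin, M. Tadić, *Construction of discrete series for classical p-adic groups*, J. Amer. Math. Soc. 15 (2002).

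[MW] C. Mœglin, J.-L. Waldspurger, *Sur le transfert des traces d'un groupe classique p-adique à un groupe linéaire tordu*, Selecta Math. 12 (2006).

[T] M. Tadić, *Irreducibility criterion for representations induced by essentially unitary ones (case of non-archimedean GL(n,A))*, Glas. Mat. 49 (2014); arXiv:1212.5302.

[X] B. Xu, *Nonarchimedean components of non-endoscopic automorphic representations for quasisplit Sp(N) and O(N)*, arXiv:1903.09436.

[X1] B. Xu, *On the cuspidal support of discrete series for p-adic quasisplit Sp(N) and SO(N)*, Manuscripta Math. 154 (2017).

[X2] B. Xu, *On Mœglin's parametrization of Arthur packets for p-adic quasisplit Sp(N) and SO(N)*, Canad. J. Math. 69 (2017); arXiv:1507.08024.

[X3] B. Xu, *A combinatorial solution to Mœglin's parametrization of Arthur packets for p-adic quasisplit Sp(N) and O(N)*, J. Inst. Math. Jussieu 20 (2021); arXiv:1603.07716.

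[Z] A. Zelevinsky, *Induced representations of reductive p-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980).
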